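\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,bbm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbbm 1}
\newcommand{\Ebar}{\overline{\mathcal E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The Page curve is optimal for free Fermions]{A sharp volume law bound for the entanglement of eigenstates in free Fermion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary particle number conserving quadratic Fermion Hamiltonian and an arbitrary subsystem. It is shown that the entanglement entropy, averaged over all eigenstates, never exceeds the Gaussian Page curve, i.e.\ the limiting value found for Haar distributed one-particle eigenvectors. The curve is reached asymptotically if and only if the one-particle eigenvectors satisfy a weak form of eigenstate thermalization. The ``if'' part also holds without particle number conservation, and gives a precise version of a universality conjecture of \L yd\.zba, Rigol and Vidmar. We also prove that the deficit is at least of the order of the volume divided by the number of channels across the cut. Applications include Wigner matrices, which reach the curve, as well as isotropic XY chains with arbitrary coefficients and the Anderson model at any fixed disorder, which stay strictly below it.
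\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

\subsection{Motivation: From the Area Law to the Page Curve}

The entanglement of highly excited eigenstates is a standard tool for telling localized, integrable and chaotic many-body systems apart, see the survey \cite{BHKRV}. For free Fermions, and for spin chains equivalent to them, the localized side is rigorously understood. Extending a ground state result of Pastur and Slavin \cite{PS14}, Abdul-Rahman and Stolz \cite{AS} proved an area law for all eigenstates of the disordered XY chain. Their key observation is that the correlation matrices of all $2^n$ eigenstates are spectral projections of one and the same one-particle Hamiltonian. A single one-particle quantity, the eigenfunction correlator, therefore controls the entanglement of all of them. For recent work on area laws we refer to \cite{PSh}.

Here we use this observation at the opposite extreme and ask how {\it large} the entanglement of eigenstates can be. Take a subsystem with $\ell=fn$ out of $n$ sites, $f\le 1/2$. For translation invariant quadratic Hamiltonians, Vidmar, Hackl, Bianchi and Rigol \cite{VHBR} showed that the average entropy of the eigenstates is at most $n(f\log 2-f^2/2)$, so that it falls short of the maximum $\ell\log 2$ by a volume term. For Haar distributed one-particle eigenvectors, \L yd\.zba, Rigol and Vidmar \cite{LRV20} found the limiting entropy per site
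\begin{equation}\label{page}
f\log 2-f-(1-f)\log(1-f)=f\log 2-\frac{f^2}{2}-\frac{f^3}{6}-\ldots,
\end{equation}
see also \cite{LCB,BHK}. This function is known as the {\it Gaussian Page curve}. At $f=1/2$ it corresponds to $0.557\,\ell\log2$, while numerical work gives the slightly smaller $0.538\,\ell\log 2$ for translation invariant chains \cite{VHBR,HVRB}. It was conjectured in \cite{LRV21} that (\ref{page}) is universal among quadratic Hamiltonians with chaotic one-particle eigenstates, and numerical support was given for the three-dimensional Anderson model at weak disorder.

Two questions arise. Can any Hamiltonian do better than (\ref{page})? And exactly which Hamiltonians achieve (\ref{page})? We answer both for all particle number conserving systems, with no assumption on geometry, range or randomness. The role of the eigenfunction correlator is taken over by another one-particle quantity, which measures the failure of eigenstate thermalization.

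\subsection{The Main Results}\label{sec:main}

Let $\Lambda$ be a set of $n$ sites, let $c_x$, $x\in\Lambda$, satisfy the canonical anti-commutation relations, and let
\begin{equation}\label{ham}
H=\sum_{x,y\in\Lambda}h_{xy}\,c_x^*c_y
\end{equation}
with a hermitian matrix $h$. Fix an orthonormal basis $\varphi_1,\ldots,\varphi_n$ of eigenvectors of $h$, with eigenvalues $\lambda_j$. With $b_j^*=\sum_x\varphi_j(x)c_x^*$ and the vacuum $\Omega$, the vectors
\[
\psi_\alpha=(b_1^*)^{\alpha_1}\ldots(b_n^*)^{\alpha_n}\Omega,\qquad \alpha\in\{0,1\}^n,
\]
are an eigenbasis of $H$. Up to phases it is the only one if $H$ has simple spectrum.

Let $\Lambda_1\subset\Lambda$ have $\ell=fn$ sites, $0<f<1$, and let $\chi$ be the projection onto $\ell^2(\Lambda_1)$. By $\mathcal E(\psi_\alpha)$ we denote the von Neumann entropy of the restriction of $\psi_\alpha$ to the Fermion modes in $\Lambda_1$. Its average at filling $p\in(0,1)$ is
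\begin{equation}\label{average}
\Ebar_p=\sum_{\alpha}p^{|\alpha|}(1-p)^{n-|\alpha|}\,\mathcal E(\psi_\alpha),\qquad |\alpha|=\sum_j\alpha_j .
\end{equation}
Thus $\Ebar_{1/2}$ is the plain average over all eigenstates. Put
\[
\zeta(x)=-x\log x,\qquad \eta(x)=\zeta(x)+\zeta(1-x).
\]
If $a\le b$ are the two numbers $\min(f,1-f)$ and $\min(p,1-p)$ in increasing order, the Gaussian Page curve at filling $p$ is \cite{BHKRV}
\begin{equation}\label{sdef}
s(f,p)=a\,\eta(b)-a-(1-a)\log(1-a).
\end{equation}
For $p=1/2$ this is (\ref{page}). Finally, let
\begin{equation}\label{defect}
\Pi_{jk}=\langle\varphi_j,\chi\varphi_k\rangle,\qquad
\delta=\frac1n\sum_j(\Pi_{jj}-f)^2+\frac1n\sum_{j\ne k}|\Pi_{jk}|^4 .
\end{equation}
The matrix $\Pi$ is an orthogonal projection. Hence $\delta$ is small precisely if, for small $\varepsilon$, the entries of $\Pi-f\I$ which exceed $\varepsilon$ in modulus are few compared to $n$. This is a weak form of one-particle eigenstate thermalization \cite{LZRV} for the single observable $\chi$.

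\begin{thm}\label{thm:bound}
For every $p\in(0,1)$ there is $c_p>0$ such that
\begin{equation}\label{mainbound}
\frac1n\,\Ebar_p\le s(f,p)-c_p\,\delta
\end{equation}
for all $n$, all $h$, all choices of the basis $(\varphi_j)$ and all $\Lambda_1$.
\end{thm}

There is no finite size error term in (\ref{mainbound}). The next result shows that the bound is sharp and identifies the asymptotic optimizers.

\begin{thm}\label{thm:equality}
Fix $p\in(0,1)$ and consider a sequence of systems with $f\to f_\infty\in(0,1)$. Then
\begin{equation}
\frac1n\,\Ebar_p\to s(f_\infty,p)\qquad\mbox{if and only if}\qquad \delta\to0 .
\end{equation}
For $p=1/2$ the ``if'' part also holds for quadratic Hamiltonians which do not conserve the particle number, with $\delta$ given by (\ref{blockdefect}) below.
\end{thm}

The proof shows that $\delta\to0$ determines the whole limiting entanglement spectrum, and with it the R\'enyi entropies per site. This proves the conjecture of \cite{LRV21}, provided that one-particle chaos is understood as $\delta\to0$. For the Hamiltonians (\ref{ham}) the converse says that no weaker condition will do. We make no claim about the relation between $\delta$ and level statistics.

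Our third result says that locality limits how small $\delta$ can be.

\begin{thm}\label{thm:local}
Let $r\ge1$ be such that $\rank\big((\I-\chi)h\chi\big)\le r$ and no eigenvalue of $h$ has multiplicity larger than $r$. Then
\begin{equation}
\delta\ge 10^{-4}\,\frac{f^3(1-f)^3}{r}.
\end{equation}
\end{thm}

For finite range $h$ the rank is at most a constant times the surface area of $\Lambda_1$. If the spectrum of $h$ is simple and $f$ is fixed, the entropy therefore misses $ns(f,p)$ by at least a constant times volume over area.

\begin{remark}
These results also describe typical eigenstates. Changing one $\alpha_j$ is a positive rank one perturbation of the matrix $X$ in (\ref{entN}) below. Since $\eta$ is the difference of two increasing functions with range of length $\log2$, interlacing shows that $\mathcal E(\psi_\alpha)$ changes by at most $\log2$. By McDiarmid's inequality \cite{BLM}, the states with $|\mathcal E(\psi_\alpha)-\Ebar_p|\ge\varepsilon n$ have total weight at most $2e^{-4\varepsilon^2n}$ in (\ref{average}).
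\end{remark}

\begin{remark}
Theorem~\ref{thm:bound} is false without particle number conservation. Let $n=2\ell$, let $w_1,\ldots,w_n$ and $w_1',\ldots,w_n'$ be the Majorana operators of $\Lambda_1$ and of its complement, and let $H=i\sum_j2^jw_jw_j'$. Each eigenstate is a joint eigenvector of the $iw_jw_j'$. Every non-trivial monomial in the $w_j$ then has expectation zero, so all eigenstates have entropy $\ell\log 2$.
\end{remark}

\subsection{Applications}

In (i)--(iv) we assume that $f$ converges to a point of $(0,1)$.

(i) Consider the isotropic XY chain
\[
H=-\sum_{j=1}^{n-1}\mu_j(\sigma_j^X\sigma_{j+1}^X+\sigma_j^Y\sigma_{j+1}^Y)-\sum_{j=1}^n\nu_j\sigma_j^Z
\]
with arbitrary real $\nu_j$ and $\mu_j\neq0$, and let $\Lambda_1$ be an interval. Up to a constant, the Jordan-Wigner transform gives (\ref{ham}) with a Jacobi matrix $h$, which has simple spectrum. By \cite[Theorem~3.4]{AS}, $\mathcal E(\psi_\alpha)$ is also the entanglement entropy of the spins in $\Lambda_1$. Theorems~\ref{thm:bound} and \ref{thm:local} with $r=2$ yield
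\[
\frac1n\,\Ebar_{1/2}\le s(f,1/2)-c\,f^3(1-f)^3
\]
with a universal $c>0$. No choice of couplings and fields reaches the Page curve.

(ii) Let $h$ be a Wigner matrix, either real symmetric or complex hermitian with $\E h_{xy}^2=0$ for $x\ne y$. That is, the entries of $\sqrt n\,h$ above and on the diagonal are independent and centered, with two fixed distributions having all moments, and the off-diagonal variance is one. Cipolloni, Erd\H os and Schr\"oder \cite{CES} proved that for deterministic $\chi$ and every $\xi>0$ all entries of $\Pi-f\I$ are bounded by $n^{-1/2+\xi}$, with probability tending to one. Hence $\delta\to0$, and $\Ebar_p/n-s(f,p)\to0$ in probability.

(iii) Let $h$ be translation invariant on the torus $(\Z/L\Z)^d$ and let the $\varphi_j$ be the plane waves. Then
\[
\delta=\sum_{k\ne0}|\hat\chi(k)|^4,\qquad \hat\chi(k)=\frac1n\sum_{x\in\Lambda_1}e^{2\pi ik\cdot x/L}.
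\]
If $\Lambda_1$ is a box of fixed proportions, one of the coefficients with $|k|=1$ stays away from zero. The entropy per site thus stays strictly below the Page curve in every dimension, which proves the gap seen numerically.

This example also shows that the order $1/r$ in Theorem~\ref{thm:local} is optimal. Take nearest neighbor hopping on a ring made of $r$ equal arcs, and let $\Lambda_1$ contain each arc independently with probability $1/2$. Then $\E|\hat\chi(k)|^4\le C\min(r^{-2},r^2k^{-4})$ for $0<|k|\le L/2$, so that $\E\,\delta\le C/r$.

(iv) Let $h$ be the Anderson model on a cube in $\Z^d$, and let $\Lambda_1$ be a box of fixed proportions. Assume that there is an interval $I$ which contains on average at least $cn$ eigenvalues, and for which
\begin{equation}\label{ecloc}
\E\sum_{j:\lambda_j\in I}|\varphi_j(x)\varphi_j(y)|\le Ce^{-c|x-y|}
\end{equation}
uniformly in the volume. For i.i.d.\ potentials with bounded, compactly supported density this holds near the bottom of the spectrum at every strength of the disorder, see \cite{Stolz,AW}. We have
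\[
(\Pi_{jj}-f)^2\ge\min(f,1-f)^2-\Pi_{jj}(1-\Pi_{jj}),\qquad
\Pi_{jj}(1-\Pi_{jj})=\sum_{x\in\Lambda_1,\,y\notin\Lambda_1}|\varphi_j(x)\varphi_j(y)|^2 .
\]
Summing over $\lambda_j\in I$ and using (\ref{ecloc}) gives $\liminf\E\,\delta>0$. So the disorder averaged entropy per site lies strictly below the Page curve at any fixed disorder. The agreement reported in \cite{LRV21} cannot be exact, although the deficit may be very small.

(v) Let $v_1,\ldots,v_n\in\C^\ell$ satisfy $\sum_j\|v_j\|^2=\ell$, and retain each of them independently with probability $p$. It has been conjectured in the theory of analog codes that the best possible spectrum of the retained vectors is the MANOVA law of Wachter \cite{Wachter}, see \cite{HZG17,HGMZ}. For moments up to order four this is proved in \cite{HZG18}. Proposition~\ref{prop:logdet} proves it for the expected log-determinant, i.e.\ the Shannon transform, at every signal-to-noise ratio.

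\subsection{Notes on Content and Related Work}

Section~\ref{sec:reduction} uses the approach of \cite{AS} to turn the average over eigenstates into a problem about a random sum of rank one matrices. In Section~\ref{sec:logdet} we show that its expected log-determinant satisfies a first order differential inequality in the filling and the spectral parameter. Integration along characteristics gives the sharp bound with an exact non-negative remainder. Section~\ref{sec:fluct} compares this remainder with $\delta$. Theorems~\ref{thm:bound} and \ref{thm:equality} follow in Section~\ref{sec:page}, and Theorem~\ref{thm:local} is proved independently in Section~\ref{sec:local}. Two appendices contain elementary facts.

Several ingredients come from elsewhere. Differentiating in an erasure probability is the idea behind the area theorem of coding theory \cite{AKB}. Sum rules with a signed remainder along Hamilton-Jacobi characteristics go back to Guerra \cite{Guerra}. The leave-one-out identities of Section~\ref{sec:fluct} are standard for sample covariance matrices \cite{BS}. In Section~\ref{sec:local} we use that low rank commutators remain of low rank under rational functions, as in the theory of displacement structure \cite{BT}.

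The limiting law for Haar distributed eigenvectors is classical \cite{Wachter,TV}, and its use for entanglement is discussed in \cite{LCB,BHK,PS24}. Convergence to this law under incoherence conditions was proved by Farrell \cite{Farrell} and Kunisky \cite{Kunisky}. Their results are the closest predecessors of the ``if'' part of Theorem~\ref{thm:equality}, and application (ii) can also be approached in that way. To our knowledge, the bound (\ref{mainbound}) for arbitrary eigenvectors, the necessary and sufficient condition $\delta\to0$, its extension to pairing terms, and Theorem~\ref{thm:local} are new.

Throughout, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert-Schmidt norm. In the proofs, $\E$ is the average over $\alpha$, and $c$, $C$ are positive absolute constants.

\section{Reduction of $H$ to a Random Sum of Rank One Matrices}\label{sec:reduction}

A general quadratic Hamiltonian can be written, up to a constant, as $\sum_j\lambda_j(b_j^*b_j-b_jb_j^*)$. Here $(b_1,b_1^*,\ldots,b_n,b_n^*)^t=U(c_1,c_1^*,\ldots,c_n,c_n^*)^t$ with a unitary Bogoliubov matrix $U$. Its eigenstates $\psi_\alpha$ are built on the vacuum of the $b_j$. We use the following standard facts, see \cite{VLRK} and \cite[Section~3]{AS}. Each $\psi_\alpha$ is quasi free, with correlation matrix
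\[
\Gamma=U^*DU,\qquad D=\bigoplus_{j=1}^n\diag(1-\alpha_j,\alpha_j).
\]
If $X$ is the $2\ell\times2\ell$ restriction of $\Gamma$ to $\Lambda_1$, then
\begin{equation}\label{entP}
\mathcal E(\psi_\alpha)=\tr\zeta(X),\qquad X=VDV^*,
\end{equation}
where $V$ consists of the $2\ell$ rows of $U^*$ which belong to $\Lambda_1$.

For the Hamiltonian (\ref{ham}) the correlation matrix splits into a particle part and a hole part. Let $V$ now be the $\ell\times n$ matrix with columns $v_j=\varphi_j|_{\Lambda_1}$, and let $D=\diag(\alpha)$. Then (\ref{entP}) becomes
\begin{equation}\label{entN}
\mathcal E(\psi_\alpha)=\tr\zeta(X)+\tr\zeta(\I-X),\qquad X=VDV^*=\sum_j\alpha_jv_jv_j^* .
\end{equation}
Note that $\I-X$ is the matrix $X$ for the occupation numbers $1-\alpha_j$.

Both cases fit into one setting. There is an $fN\times N$ matrix $V$ with $VV^*=\I$, and we put $\Pi=V^*V$. The set $\{1,\ldots,N\}$ is partitioned into blocks $B$ of size one or two. The diagonal matrix $D$ has independent blocks $D_B$, each of which takes two values. Each diagonal entry of $D$ is $1$ with probability $p$ and $0$ otherwise.

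In (\ref{entN}), which we call the {\it scalar case}, $N=n$ and all blocks have size one. In (\ref{entP}), $N=2n$, $p=1/2$ and all blocks have size two. We define
\begin{equation}\label{blockdefect}
\delta=\frac1N\sum_B\|\Pi_{BB}-f\I\|_2^2+\frac1N\sum_{B\neq B'}\|\Pi_{BB'}\|_2^4,
\end{equation}
which is (\ref{defect}) in the scalar case.

\section{An Upper Bound for Log-Determinants}\label{sec:logdet}

In this section we consider the scalar case. For $\theta>0$ let
\[
F(p,\theta)=\frac1n\,\E\log\det(\I+\theta X).
\]
Define $u=u(p,\theta)\in(0,\min(f,p))$ by
\begin{equation}\label{udef}
\theta=\frac{u(1-u)}{(f-u)(p-u)} .
\end{equation}
The right hand side is the product of $u/(\min(f,p)-u)$ and $(1-u)/(\max(f,p)-u)$. It increases from $0$ to $\infty$ with positive derivative, so $u$ is well defined and real analytic in $\theta$. Set
\begin{equation}\label{Fstar}
F_*(p,\theta)=\log(1-u)-f\log(1-u/f)-p\log(1-u/p).
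\end{equation}
Differentiating (\ref{udef}) and (\ref{Fstar}) with respect to $u$ shows that $\theta\,\partial_\theta F_*=u$.

Let $X^j=X-\alpha_jv_jv_j^*$ and
\begin{equation}\label{mj}
m_j=\theta\,v_j^*(\I+\theta X^j)^{-1}v_j,\qquad y_j=\frac{m_j}{1+m_j}.
\end{equation}
These quantities do not depend on $\alpha_j$, and $0\le y_j<1$.

\begin{proposition}\label{prop:logdet}
Let $u=u(p,\theta)$ and $\theta_q=\theta\,(p-u)/(q-u)$ for $p\le q\le1$. Then
\begin{equation}\label{sumrule}
F_*(p,\theta)-F(p,\theta)\ge\frac12\int_p^1\frac1n\sum_j\E_{q,\theta_q}\Big(y_j-\frac uq\Big)^2dq\ \ge0,
\end{equation}
where $\E_{q,\theta_q}$ indicates that the parameters $p,\theta$ are replaced by $q,\theta_q$. This remains true if $VV^*=\I$ is weakened to $\tr VV^*=\ell$.
\end{proposition}

\begin{proof}
Changing $\alpha_j$ from $0$ to $1$ multiplies $\det(\I+\theta X)$ by $1+m_j=(1-y_j)^{-1}$. Also,
\[
\theta\,\partial_\theta\log\det(\I+\theta X)=\sum_j\alpha_j\,\theta\,v_j^*(\I+\theta X)^{-1}v_j=\sum_j\alpha_jy_j .
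\]
As $\alpha_j$ and $y_j$ are independent, we obtain
\begin{equation}\label{twoderiv}
\partial_pF=-\frac1n\sum_j\E\log(1-y_j),\qquad \theta\,\partial_\theta F=\frac pn\sum_j\E\,y_j .
\end{equation}
The function $-\log(1-y)$ has second derivative at least $1$ on $[0,1)$. Thus, for $y,y'\in[0,1)$,
\begin{equation}\label{convex}
-\log(1-y')-\frac{y'}{1-y}\ge-\log(1-y)-\frac y{1-y}+\frac12(y'-y)^2 .
\end{equation}
Put $y=u/q$. Then $\frac{d}{dq}\log\theta_q=-\frac1{q-u}=-\frac1{q(1-y)}$, and (\ref{twoderiv}) gives
\[
\frac d{dq}F(q,\theta_q)=\frac1n\sum_j\E_{q,\theta_q}\Big[-\log(1-y_j)-\frac{y_j}{1-y}\Big].
\]
By (\ref{convex}) this is at least
\[
-\frac d{dq}\big[q\log(1-u/q)\big]+\frac1{2n}\sum_j\E_{q,\theta_q}(y_j-u/q)^2 .
\]
We integrate from $p$ to $1$. At the lower end $\theta_p=\theta$. At the upper end $X=VV^*$ and $\theta_1=u/(f-u)$, so concavity of the logarithm gives
\[
F(1,\theta_1)\le f\log(1+\theta_1)=-f\log(1-u/f),
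\]
with equality if $VV^*=\I$. Collecting terms yields (\ref{sumrule}).
\end{proof}

Note that $u(q,\theta_q)=u$ for all $q\in[p,1)$, by (\ref{udef}).

\section{Fluctuations of the Resolvent}\label{sec:fluct}

\subsection{Block identities}

We return to the general setting of Section~\ref{sec:reduction} and assume $0<\theta\le1/4$ throughout this section. Let
\[
R=(\I+\theta X)^{-1},\qquad G=\theta\,V^*RV,
\]
so that $0\le G\le\theta$. Let $V_B$ be the columns of $V$ in the block $B$. A superscript $B$ means that $D_B$ is replaced by zero. The matrix $g_B=G^B_{BB}$ is independent of $D_B$, and in the scalar case it is $m_j$. The resolvent identity gives $R^BV_B=RV_B(\I+D_Bg_B)$, and hence
\begin{equation}\label{cavity}
RV_B=R^BV_B(\I+D_Bg_B)^{-1},\qquad G_{B'B}=G^B_{B'B}(\I+D_Bg_B)^{-1}
\end{equation}
for all blocks $B'$. Since $\|D_Bg_B\|\le1/4$, replacing $D_B$ by any other diagonal matrix with entries in $\{0,1\}$ changes $\|G_{B'B}\|_2=\|G_{BB'}\|_2$ by at most a factor of $2$.

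Let $G'$ result from such a replacement of $D_B$ by $D_B'$. Using the resolvent identity again,
\begin{equation}\label{flip}
\|(G'-G)_{B_1B_2}\|_2=\|G_{B_1B}(D_B'-D_B)G'_{BB_2}\|_2\le2\,\|G_{B_1B}\|_2\,\|G_{BB_2}\|_2 .
\end{equation}

With $u=u(p,\theta)$ we introduce the numbers
\[
m=\frac u{p-u},\qquad \beta=\frac{p-u}{1-u},\qquad \kappa=\frac{\theta}{1+\theta\beta}=\frac{\theta(f-u)}f .
\]
By (\ref{udef}) we have $0<m\le\theta$, $0<\beta<1$ and $\theta/2\le\kappa\le\theta$. Scalars are identified with multiples of $\I$. The quantity to be compared with $\delta$ is
\[
\mathcal W=\frac1N\sum_B\E\|g_B-m\|_2^2 .
\]
We also need the map $\Xi_B(g)=\E\,g(\I+D_Bg)^{-1}$, where only $D_B$ is averaged.

\begin{lem}\label{lem:mean}
The matrix $E=\E G-\kappa\Pi$ satisfies $\|E\|\le\theta$ and
\begin{equation}\label{Ebound}
\frac1N\|E\|_2^2\le4\theta^4\,\mathcal W .
\end{equation}
Moreover,
\begin{equation}\label{diagmean}
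\kappa(\Pi_{BB}-f)+E_{BB}=\E\big[\Xi_B(g_B)-\Xi_B(m)\big].
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $\E G$ and $\kappa\Pi$ both lie between $0$ and $\theta$. From $\sum_BV_BV_B^*=\I$ we get
\[
(1+\theta\beta)R-\I=\theta R(\beta-X)=\theta\sum_BRV_B(\beta-D_B)V_B^* .
\]
Insert (\ref{cavity}) and average over $D_B$ first. This gives
\[
(1+\theta\beta)\E R-\I=\theta\sum_B\E\big[R^BV_B\,\Phi_B(g_B)\big]V_B^*,\qquad \Phi_B(g)=\E\,(\I+D_Bg)^{-1}(\beta-D_B).
\]
The choice of $m$ and $\beta$ makes
\[
\Phi_B(m)=(1-p)\beta-\frac{p(1-\beta)}{1+m}=0 .
\]
On $\{\|g\|\le1/4\}$ the map $\Phi_B$ is Lipschitz with constant $2$ in $\|\cdot\|_2$. As $\|R^BV_B\|\le1$ and $\|V\|=1$, it follows that
\[
\|(1+\theta\beta)\E R-\I\|_2^2\le4\theta^2N\mathcal W.
\]
Now (\ref{Ebound}) follows from $E=\kappa V^*[(1+\theta\beta)\E R-\I]V$.

Finally, $\E G_{BB}=\E\,\Xi_B(g_B)$ by (\ref{cavity}), while $\Xi_B(m)=m(1-u)=\kappa f$ by (\ref{udef}). This is (\ref{diagmean}).
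\end{proof}

\subsection{A lower bound}

\begin{lem}\label{lem:lower}
In the scalar case, $\mathcal W\ge c\,p(1-p)\,\theta^4\,\delta$.
\end{lem}

\begin{proof}
Here $\Xi_B(g)=(1-p)g+pg/(1+g)$ is Lipschitz with constant $1$ on $[0,\infty)$. So (\ref{diagmean}) gives $\kappa|\Pi_{jj}-f|\le|E_{jj}|+\E|m_j-m|$. Together with (\ref{Ebound}),
\begin{equation}\label{lowdiag}
\frac{\theta^2}n\sum_j(\Pi_{jj}-f)^2\le C\,\mathcal W .
\end{equation}

For $k\ne j$ let $G^0$ be $G$ evaluated at $\alpha_j=\alpha_k=0$. By (\ref{cavity}), raising $\alpha_j$ or $\alpha_k$ to $1$ divides $G_{jk}$ by a number which is at least $1$. Thus $|G^0_{jk}|\ge|G_{jk}|$, and the rank one formula gives
\[
m_j|_{\alpha_k=0}-m_j|_{\alpha_k=1}=\frac{|G^0_{jk}|^2}{1+G^0_{kk}}\ge\frac12|G_{jk}|^2 .
\]
By (\ref{bessel}) in Appendix~\ref{app:var} and Jensen's inequality,
\[
\E(m_j-m)^2\ge\Var m_j\ge\frac{p(1-p)}4\sum_{k\neq j}|\E G_{jk}|^4 .
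\]
Since $|E_{jk}|\le1$, we have $\kappa^4|\Pi_{jk}|^4\le8|\E G_{jk}|^4+8|E_{jk}|^2$. Summing and using (\ref{Ebound}) once more,
\[
\frac{\theta^4}n\sum_{j\neq k}|\Pi_{jk}|^4\le\frac{C}{p(1-p)}\,\mathcal W .
\]
This and (\ref{lowdiag}) prove the lemma.
\end{proof}

\subsection{An upper bound}

\begin{lem}\label{lem:upper}
There is an absolute constant $\theta_0>0$ such that $\mathcal W\le C\delta$ for all $\theta\le\theta_0$. This holds for blocks of either size.
\end{lem}

\begin{proof}
Let $T$ be the symmetric matrix, indexed by blocks, with $T_{BB}=0$ and $T_{BB'}=\|G_{BB'}\|_2^2$ for $B\ne B'$. Put
\[
\mathcal Q=\frac1N\,\E\|T\|_2^2=\frac1N\sum_{B\ne B'}\E\|G_{BB'}\|_2^4 .
\]
We write $\Delta_BZ$ for the difference of the values of $Z$ at the two possible values of $D_B$.

{\bf Step 1:} For $B'\ne B$, apply (\ref{flip}) to $G^B$. This gives
\[
\|\Delta_{B'}g_B\|_2\le2\|G^B_{BB'}\|_2^2\le8T_{BB'}.
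\]
By the Efron-Stein inequality (\ref{ES}),
\[
\frac1N\sum_B\E\|g_B-\E g_B\|_2^2\le C\mathcal Q .
\]
The map $g\mapsto\Xi_B(g)-g=-\E\,gD_Bg(\I+D_Bg)^{-1}$ is Lipschitz with constant $C\theta$ on $\{\|g\|\le\theta\}$. Hence (\ref{diagmean}) implies
\[
\|\E g_B-m\|_2\le\theta\|\Pi_{BB}-f\|_2+\|E_{BB}\|_2+C\theta\,\E\|g_B-m\|_2 .
\]
Combining these bounds with (\ref{Ebound}), we find
\begin{equation}\label{step1}
\mathcal W\le C\mathcal Q+C\theta^2(\delta+\mathcal W).
\end{equation}

{\bf Step 2:} Let $B\neq B'$. Since $\|E_{BB'}\|_2^2\le2\theta^2$,
\begin{equation}\label{step2a}
\|\E G_{BB'}\|_2^4\le8\theta^4\|\Pi_{BB'}\|_2^4+16\,\theta^2\|E_{BB'}\|_2^2 .
\end{equation}
For the fluctuations we use (\ref{flip}), and $\|G_{BB}\|_2^2\le2\theta^2$ for the terms with $B''\in\{B,B'\}$:
\[
\sum_{B''}\|\Delta_{B''}G_{BB'}\|_2^2\le4(T^2)_{BB'}+16\,\theta^2T_{BB'} .
\]
The row sums of $T$ are at most $\tr(G^2)_{BB}\le2\theta^2$. Therefore $\|T\|\le2\theta^2$ and $\|T^2\|_2\le2\theta^2\|T\|_2$. The fourth moment inequality (\ref{ES4}) now gives
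\[
\frac1N\sum_{B\ne B'}\E\|G_{BB'}-\E G_{BB'}\|_2^4\le C\theta^4\mathcal Q .
\]
With (\ref{step2a}) and (\ref{Ebound}) we arrive at
\begin{equation}\label{step2}
\mathcal Q\le C\theta^4(\delta+\mathcal W+\mathcal Q).
\end{equation}
For small $\theta$, (\ref{step2}) gives $\mathcal Q\le C\theta^4(\delta+\mathcal W)$. Inserting this into (\ref{step1}) proves the claim.
\end{proof}

\section{The Page Curve}\label{sec:page}

We now prove Theorems~\ref{thm:bound} and \ref{thm:equality}. Passing to the complement of $\Lambda_1$ replaces $\Pi$ by $\I-\Pi$ and $f$ by $1-f$. It changes neither $\delta$ nor $s$, nor the entropy of a pure state. So we may assume $f\le1/2$.

For $x\in[0,1]$,
\begin{equation}\label{intrep}
\zeta(x)=\int_0^\infty\Big(\frac{x}{x+t}-\frac x{1+t}\Big)dt=\int_0^\infty\big[\log(1+\theta x)-x\log(1+\theta)\big]\frac{d\theta}{\theta^2}.
\end{equation}
The first equality is direct integration, and the second follows by parts with $\theta=1/t$. Both integrands are non-negative. In Appendix~\ref{app:int} we show that the corresponding two expressions
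\begin{equation}\label{phidef}
\phi(f,p):=\int_0^\infty\Big(u(p,1/t)-\frac{fp}{1+t}\Big)dt=\int_0^\infty\big[F_*(p,\theta)-fp\log(1+\theta)\big]\frac{d\theta}{\theta^2}
\end{equation}
agree, and that
\begin{equation}\label{phisum}
\phi(f,p)+\phi(f,1-p)=s(f,p)\qquad\mbox{for }f\le1/2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
As $\E\tr X=nfp$, (\ref{intrep}) and (\ref{phidef}) give
\begin{equation}\label{deficit}
\phi(f,p)-\frac1n\E\tr\zeta(X)=\int_0^\infty\big[F_*(p,\theta)-F(p,\theta)\big]\frac{d\theta}{\theta^2}.
\end{equation}
The integrand is non-negative by Proposition~\ref{prop:logdet}.

Let $\theta\le1/4$. Then $u/(p-u)\le1/4$, so $u\le p/5$ and $\theta p/2\le\theta_q\le\theta$. For the parameters $(q,\theta_q)$ we have $m=u/(q-u)$, and thus $u/q=m/(1+m)$. Since $m_j,m\in[0,1/4]$,
\[
\Big|y_j-\frac uq\Big|=\frac{|m_j-m|}{(1+m_j)(1+m)}\ge\frac12|m_j-m| .
\]
Therefore (\ref{sumrule}) and Lemma~\ref{lem:lower} yield
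\[
F_*(p,\theta)-F(p,\theta)\ge c\,\delta\int_p^1q(1-q)\,\theta_q^4\,dq\ge c\,p^5(1-p)^2\,\theta^4\,\delta .
\]
Inserting this into (\ref{deficit}) gives $\frac1n\E\tr\zeta(X)\le\phi(f,p)-c_p\delta$. The same argument at filling $1-p$ gives $\frac1n\E\tr\zeta(\I-X)\le\phi(f,1-p)$. Adding the two bounds, (\ref{mainbound}) follows from (\ref{entN}) and (\ref{phisum}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
The ``only if'' part follows from Theorem~\ref{thm:bound} and the continuity of $s$.

Assume $\delta\to0$, with blocks of either size. Let $\mu_N$ be $1/N$ times the expected eigenvalue counting measure of $X$. It is supported in $[0,1]$, has mass $f$, and has first moment $fp$. Since $\theta\tr R=\tr G$,
\[
\int\frac{\theta x}{1+\theta x}\,d\mu_N(x)=f-\frac{\tr\E G}{\theta N}=u(p,\theta)-\frac{\tr E}{\theta N}.
\]
For $\theta\le\theta_0$, Lemmas~\ref{lem:mean} and \ref{lem:upper} bound the last term by $\|E\|_2/(\theta\sqrt N)\le C\sqrt\delta$. Hence every weak limit point $\mu$ of the $\mu_N$ satisfies
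\[
\int\frac{\theta x}{1+\theta x}\,d\mu(x)=u(p,\theta)\qquad\mbox{for }0<\theta\le\theta_0,
\]
where $u$ is now formed with $f_\infty$. Both sides are real analytic on $(0,\infty)$, so the identity holds for all $\theta>0$. Together with the total mass it determines all moments of $\mu$. Thus $\mu_N$ converges weakly to a measure which depends only on $f_\infty$ and $p$.

By the first formulas in (\ref{intrep}) and (\ref{phidef}), $\int\zeta\,d\mu=\phi(f_\infty,p)$. As $\zeta$ is continuous,
\[
\frac1N\,\E\tr\zeta(X)\to\phi(f_\infty,p).
\]
In the scalar case we apply this at the fillings $p$ and $1-p$ and use (\ref{entN}). Without particle number conservation we have $N=2n$, and (\ref{entP}) gives $\Ebar_{1/2}/n\to2\phi(f_\infty,1/2)$. In both cases (\ref{phisum}) completes the proof.
\end{proof}

\section{The Cost of Locality}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. The idea is that $\Pi$ almost commutes with resolvents of $h$. This concentrates its entries on a sparse set of index pairs, so some of them must be large.

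For $x\in\mathbb R$ and $w>0$ let $\rho(\lambda)=w/(\lambda-x-iw)$. The commutator $[h,\chi]$ has rank at most $2r$. By the resolvent identity the same is true of $[\rho(h),\chi]$, whose norm is at most $\|\rho(h)\|\le1$. Evaluating its Hilbert-Schmidt norm in the basis $(\varphi_j)$ gives
\begin{equation}\label{commutator}
\sum_{j,k}|\Pi_{jk}|^2\,|\rho(\lambda_j)-\rho(\lambda_k)|^2\le2r .
\end{equation}

Let $\sigma=f(1-f)$ and $K=\lceil64r/\sigma\rceil$, so that $r<K\le65r/\sigma$. We remove indices from $\{1,\ldots,n\}$ in groups of size $K$. At step $\nu$, we choose among the indices still available $K$ whose eigenvalues span a shortest possible interval $[x_\nu,x_\nu+w_\nu]$. The assumption on multiplicities ensures $w_\nu>0$. We stop when fewer than $K$ indices are left, which happens after at most $n/K$ steps. Let $\rho_\nu$ be the function $\rho$ with parameters $x_\nu,w_\nu$.

If $j$ is removed at step $\nu$, call $k$ a {\it neighbor} of $j$ if $k$ is available at that step and $|\lambda_k-x_\nu|<2w_\nu$. The indices left at the end are declared neighbors of each other. Each index is its own neighbor. By the minimality of $w_\nu$, a half-open interval of length $w_\nu$ contains the eigenvalues of fewer than $K$ available indices. So each index has at most $4K$ neighbors. Let $\mathcal P$ be the set of pairs $(j,k)$ in which one entry is a neighbor of the other. Then $|\mathcal P|\le8Kn$.

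Let $(j,k)\notin\mathcal P$, and let $\nu$ be the first step at which one of the two indices, say $j$, is removed. Then $|\rho_\nu(\lambda_j)|\ge1/\sqrt2$ and $|\rho_\nu(\lambda_k)|\le1/\sqrt5$. These two values differ by more than $1/4$. Summing (\ref{commutator}) over $\nu$ therefore gives
\[
\sum_{(j,k)\notin\mathcal P}|\Pi_{jk}|^2\le\frac{32\,rn}K\le\frac{\sigma n}2 .
\]
On the other hand, $\|\Pi-f\I\|_2^2=\sigma n$, because $\Pi$ is a projection of rank $fn$. We split this sum into the diagonal terms, the off-diagonal pairs in $\mathcal P$, and the rest. Cauchy-Schwarz for the second part yields
\[
\frac\sigma2\le\delta+\sqrt{8K\delta}.
\]
So either $\delta\ge\sigma/4$, or $\delta\ge\sigma^2/(128K)\ge\sigma^3/(8320\,r)$. This proves Theorem~\ref{thm:local}. \qed

\appendix

\section{Variance Inequalities}\label{app:var}

Let $Z$ be a function of finitely many independent two-valued random variables, with values in a finite dimensional Hilbert space. Let $\Delta_kZ$ be the difference of its values at the two values of the $k$-th variable, and put $\Sigma=\sum_k\|\Delta_kZ\|^2$. The Efron-Stein inequality \cite{BLM}, applied to each coordinate, states that
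\begin{equation}\label{ES}
\E\|Z-\E Z\|^2\le\tfrac14\,\E\,\Sigma .
\end{equation}
It implies
\begin{equation}\label{ES4}
\E\|Z-\E Z\|^4\le6\,\E\,\Sigma^2 .
\end{equation}
To see this, assume $\E Z=0$ and note that $\big|\Delta_k\|Z\|^2\big|\le\|\Delta_kZ\|\,(2\|Z\|+\|\Delta_kZ\|)$. Applying (\ref{ES}) to both $\|Z\|^2$ and $Z$ gives
\[
\E\|Z\|^4\le2\,\E\big(\|Z\|^2\Sigma\big)+\E\,\Sigma^2\le\tfrac12\E\|Z\|^4+3\,\E\,\Sigma^2 .
\]

If $Z$ is real and the variables $\alpha_k$ are Bernoulli with parameter $p$, then Bessel's inequality for the orthonormal functions $(\alpha_k-p)/\sqrt{p(1-p)}$ reads
\begin{equation}\label{bessel}
\Var Z\ge p(1-p)\sum_k(\E\,\Delta_kZ)^2 .
\end{equation}

\section{Evaluation of the Limiting Entropy}\label{app:int}

Here we verify (\ref{phidef}) and (\ref{phisum}). In this appendix $a=\min(f,p)$ and $b=\max(f,p)$. With $t=1/\theta$, equation (\ref{udef}) becomes
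\begin{equation}\label{tofu}
t=-1+\frac{fp}u+\frac{(1-f)(1-p)}{1-u},\qquad 0<u<a .
\end{equation}
In particular, $u=fp/t+O(t^{-2})$ as $t\to\infty$. The function
\[
J(t)=F_*(p,1/t)-fp\log(1+1/t)
\]
is thus $O(t^{-2})$ at infinity, and it is $O(|\log t|)$ at zero. From $\theta\,\partial_\theta F_*=u$ we get $-tJ'(t)=u-fp/(1+t)$. Integration by parts now shows that the two integrals in (\ref{phidef}) are equal.

Let $u_\tau$ be the value of $u$ at $t=\tau$. By (\ref{tofu}),
\[
\int_0^\tau u\,dt=\tau u_\tau+\int_{u_\tau}^at\,du
=\tau u_\tau-(a-u_\tau)+fp\log\frac a{u_\tau}+(1-f)(1-p)\log\frac{1-u_\tau}{1-a}.
\]
Subtract $fp\log(1+\tau)$ and let $\tau\to\infty$. Since $\tau u_\tau\to fp=ab$, we obtain
\begin{equation}\label{phiexplicit}
\phi(f,p)=-a(1-b)-ab\log b-(1-a)(1-b)\log(1-a).
\end{equation}

Both sides of (\ref{phisum}) are invariant under $p\mapsto1-p$, so let $f,p\le1/2$. Then (\ref{phiexplicit}) shows that $\phi(f,p)+\phi(f,1-p)$ equals
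\[
f\,\eta(p)-f-(1-f)\log(1-f)\quad\mbox{if }f\le p,\qquad
p\,\eta(f)-p-(1-p)\log(1-p)\quad\mbox{if }p\le f .
\]
This is (\ref{sdef}).

\end{document}
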